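\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red, urlcolor=red]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Rnn{\mathbb{R}^{n_1}\times\mathbb{R}^{n_2}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}
\def\HH{\mathcal{H}}
\def\bI{\mathbf{I}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\BMO{\operatorname{BMO}}
\def\CMO{\operatorname{CMO}}

\begin{document}

\title{A short proof of the compact $T1$ theorem on product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Yabuta, and Yang proved a $T1$ theorem which yields the compactness of bi-parameter singular integrals on $L^p(w)$ for $1<p<\infty$ and $w\in A_p(\Rnn)$. We give a short proof of their theorem in full generality. Working on one dyadic grid, we write down finite rank approximants and bound the error by a single inequality in which no weight appears. The proof uses no boundedness theorem for singular integrals, no representation theorem, and no interpolation or extrapolation of compactness.
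\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation and the main theorem}
The $T1$ theorem of David and Journ\'e \cite{DJ} decides whether a singular integral is bounded on $L^2$ by testing it on a few simple functions. On product spaces, after the work of Fefferman and Stein \cite{FS} on convolution operators, such a criterion was found by Journ\'e \cite{Jou}. Pott and Villarroya \cite{PV} and Martikainen \cite{Mar} later gave versions with scalar hypotheses, and the representation theorem of \cite{Mar} also leads to weighted bounds, see \cite{HPW}.

Compactness can be tested in the same spirit. In one parameter this was discovered by Villarroya \cite{Vil}, and a simpler approach is due to Mitkovski and Stockdale \cite{MS}. The bi-parameter result, Theorem \ref{thm:main} below, was obtained by Cao, Yabuta, and Yang \cite{CYY}. They divide the Haar expansion of $\langle Tf,g\rangle$ into six regions according to the positions of the cubes, and estimate each region separately. Cao and Yabuta \cite{CY} then gave a proof through a compact representation theorem on random grids, which also covers multilinear operators.

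The simplest earlier argument known to us is that of Stockdale and Waters \cite{SW}. They start from an operator which, together with a partial adjoint, is already bounded on $L^2$. They subtract eight paraproducts and apply an abstract compactness criterion by means of wavelet frames. Their hypotheses are formulated differently and most of them are shown to be necessary; we do not reprove that characterization. In all three papers, weights are reached in a second step, which combines unweighted compactness with weighted boundedness through interpolation or extrapolation.

Our aim is a direct proof which needs none of this machinery. Recall that an operator is \emph{compact} when the image of the unit ball has compact closure. The only fact about compactness that we use is that a norm limit of finite rank operators is compact.

\begin{theorem}[\cite{CYY}]\label{thm:main}
Suppose that a bi-parameter singular integral operator $T$ has
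\begin{enumerate}
\item[\rm (H1)] the compact full kernel representation (cf. Definition \ref{def:full}),
\item[\rm (H2)] the compact partial kernel representation (cf. Definition \ref{def:partial}),
\item[\rm (H3)] the weak compactness property (cf. Definition \ref{def:diag}),
\end{enumerate}
and that it obeys
\begin{enumerate}
\item[\rm (H4)] the diagonal $\CMO$ condition (cf. Definition \ref{def:diag}),
\item[\rm (H5)] the product $\CMO$ condition (cf. Definition \ref{def:CMO}).
\end{enumerate}
If $1<p<\infty$ and $w\in A_p(\Rnn)$, then $T$ extends to a compact operator on $L^p(w)$.
\end{theorem}

Three features make the proof short. First, (H1)--(H4) enter only through the inequality
\[
|\Lambda(\pi_1,\pi_2)|\le \min\{[\pi_1]\,[\pi_2]_*,\ [\pi_1]_*\,[\pi_2]\}
\]
of Lemma \ref{lem:tensor}. Here $\Lambda$ is the form of $T$, $\pi_i$ is the pair of test functions in the $i$-th variable, and $[\cdot]$, $[\cdot]_*$ are one-parameter seminorms. Every kernel estimate is therefore made once, in one variable. Second, all pairs of distinct cubes, whether separated, adjacent, or nested, are handled by the single formula \eqref{eq:rho}. It rests on the fact that a Haar function has a fractional derivative of small order, and its vanishing factor is a pointwise supremum. Third, for explicit finite rank operators $T_N$ we obtain
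\begin{equation}\label{eq:key}
|\langle (T-T_N)f,g\rangle|\le \kappa_N\int_{\Rnn}\HH f\,\HH g\,dx,
\qquad \lim_{N\to\infty}\kappa_N=0,
\end{equation}
where $\HH$ is composed of one-parameter maximal and square functions. This gives boundedness and compactness at once, for all exponents and weights. Besides basic properties of $A_p$, we quote only three one-parameter results: the weighted bounds for the vector-valued maximal function and for the dyadic square function, and the atomic decomposition of dyadic $H^1$.

Several ingredients are borrowed. The splitting into a cancellative part, partial paraproducts, and full paraproducts is common to \cite{Jou, PV, Mar, CYY, SW}, and treating the hypotheses as products of one-parameter conditions is in the spirit of \cite{PV}. Proofs of $T1$ type on a fixed Haar basis go back to \cite{CJS, Fig}. Trading H\"older regularity for decay is an idea of \cite{Vil}, also used in \cite{CYY}. The control of almost diagonal matrices by maximal functions comes from \cite{FJ}, hybrid square and maximal functions from \cite{MPTT}, and the proof of Lemma \ref{lem:dual} from \cite{CF}.

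\subsection{Bi-parameter singular integral operators}
We now recall the hypotheses of \cite{CYY} in condensed notation. Distances are taken in the $\ell^\infty$ metric, cubes are half-open, $\langle f,g\rangle=\int fg$, and $\delta_1,\delta_2\in(0,1]$ are fixed. An \emph{$I$-atom} is a function $a$ vanishing off the cube $I$, with $|a|\le1$ and $\int a=0$.

The number $\langle T(f_1\otimes f_2),g_1\otimes g_2\rangle$ is defined at least when the four factors are finite linear combinations of indicators of cubes. As in \cite{Mar, CYY}, two such functions count as disjointly supported when they live on disjoint unions of cubes, even if the cubes touch. We shall construct a compact operator that agrees with $T$ on a dense class of these functions. Thus it coincides with any bounded extension of $T$.

\begin{definition}\label{def:F}
For $i=1,2$, the symbol $F_i(x_i,y_i)$ denotes a product
\[
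F_{i,1}(|x_i-y_i|)\,F_{i,2}(|x_i-y_i|)\,F_{i,3}(|x_i+y_i|)
\]
of bounded nonnegative functions, where $F_{i,1}$ tends to $0$ at the origin and $F_{i,2},F_{i,3}$ tend to $0$ at infinity. The symbol $F_i(I)$ denotes a bounded nonnegative function of a cube $I\subset\R^{n_i}$, with side length $\ell(I)$ and center $c_I$, which tends to $0$ as $\ell(I)\to0$, as $\ell(I)\to\infty$, and as $|c_I|\to\infty$.
\end{definition}

These functions may differ from one hypothesis to another. After taking maxima, and then monotone majorants of the $F_{i,j}$, we may assume that they are the same throughout and that $F_i(x_i,y_i)$ is Borel measurable.

To state the size and H\"older conditions together, let $\Delta_i k$ be any one of
\[
k(x_i,y_i),\qquad k(x_i,y_i)-k(x_i',y_i),\qquad k(x_i,y_i)-k(x_i,y_i').
\]
Correspondingly, let $\tau_i$ be $1$, $|x_i-x_i'|/|x_i-y_i|$, or $|y_i-y_i'|/|x_i-y_i|$. In the last two cases we require $\tau_i\le\frac12$. Below, $f=f_1\otimes f_2$ and $g=g_1\otimes g_2$.

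\begin{definition}\label{def:full}
The \emph{compact full kernel representation} means that
\[
\langle Tf,g\rangle=\iint K(x,y)f(y)g(x)\,dx\,dy
\]
whenever $f_i$ and $g_i$ are disjointly supported for both $i=1,2$, and that for all nine choices of $\Delta_1,\Delta_2$,
\[
|\Delta_1\Delta_2K|\le\prod_{i=1}^2\tau_i^{\delta_i}\frac{F_i(x_i,y_i)}{|x_i-y_i|^{n_i}}.
\]
\end{definition}

\begin{definition}\label{def:partial}
The \emph{compact partial kernel representation} consists of the following condition and the one obtained by exchanging the parameters. If $f_1$ and $g_1$ are disjointly supported, then
\[
\langle Tf,g\rangle=\iint K_{f_2,g_2}(x_1,y_1)f_1(y_1)g_1(x_1)\,dx_1\,dy_1,
\]
where, for all three choices of $\Delta_1$,
\[
|\Delta_1K_{f_2,g_2}|\le C(f_2,g_2)\,\tau_1^{\delta_1}\frac{F_1(x_1,y_1)}{|x_1-y_1|^{n_1}}.
\]
Moreover, $C(\one_I,\one_I)+C(\one_I,a)+C(a,\one_I)\le F_2(I)|I|$ for each cube $I\subset\R^{n_2}$ and each $I$-atom $a$.
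\end{definition}

A \emph{bi-parameter singular integral operator} is one for which these two definitions hold with constants in place of the functions $F_i$.

\begin{definition}\label{def:diag}
For arbitrary cubes $I_i\subset\R^{n_i}$, consider the inequality
\[
|\langle T(\one_{I_1}\otimes\one_{I_2}),\one_{I_1}\otimes\one_{I_2}\rangle|\le F_1(I_1)|I_1|\,F_2(I_2)|I_2|.
\]
This is the \emph{weak compactness property}. The \emph{diagonal $\CMO$ condition} asks for the same bound when any one of the four indicators is replaced by an atom on the same cube.
\end{definition}

Given dyadic grids $\D_i$ on $\R^{n_i}$, write $h_{\bI}=h_{I_1}\otimes h_{I_2}$ for the Haar functions of the dyadic rectangle $\bI=I_1\times I_2$, and set
\[
\|b\|_{\BMO_{\D_1\times\D_2}}:=\sup_\Omega\bigg(\frac1{|\Omega|}\sum_{\bI\subset\Omega}|\langle b,h_{\bI}\rangle|^2\bigg)^{\frac12},
\]
where $\Omega$ runs over the unions of dyadic rectangles with $0<|\Omega|<\infty$. The partial adjoint $T_i^*$ arises by exchanging $f_i$ and $g_i$ in $\langle Tf,g\rangle$, and $T^*$ by making both exchanges. The Haar coefficients of the four \emph{symbols} $T1$, $T^*1$, $T_1^*1$, $T_2^*1$ have their usual meaning. One writes $1=\one_{3I_i}+\one_{(3I_i)^c}$ and treats the second term by the kernel representations, after subtracting the value of the kernel at $c_{I_i}$.

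\begin{definition}\label{def:CMO}
The \emph{product $\CMO$ condition} means that, for all dyadic grids $\D_1,\D_2$, each of the four symbols has finite $\BMO_{\D_1\times\D_2}$ norm, and this norm can be made arbitrarily small by deleting finitely many Haar coefficients.
\end{definition}

In \cite{CYY} the smallness is also required to be uniform over the grids. We do not need this, since only one pair of grids will be used.

Section \ref{sec:pre} collects the classical tools. In Section \ref{sec:red} we define $T_N$ and reduce the theorem to two inequalities. The one-parameter analysis is carried out in Section \ref{sec:aux}, and the two inequalities are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
\begin{itemize}
\item In one-parameter statements we drop the index $i$ and write $n$, $\delta$, $F$, $\D$, and so on.
\item $\langle u\rangle_I$ is the average of $u$ over $I$, and $\lambda I$ is the concentric dilate of $I$.
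\item $M$ is the Hardy--Littlewood maximal operator, $M_su:=M(|u|^s)^{1/s}$, and $\M$ is the maximal operator over the rectangles $I_1\times I_2$.
\item Implicit constants may depend on $n_i$, $\delta_i$, $s$, $p$, and $w$, but never on $N$, on the cubes, or on the test functions.
\end{itemize}

\subsection{Haar functions}
In each parameter we use the familiar one-third grid
\[
\D:=\big\{2^k\big([0,1)^n+m+(-1)^k(\tfrac13,\dots,\tfrac13)\big):k\in\Z,\ m\in\Z^n\big\}.
\]
In the notation of \cite{CYY}, this is $\D_\omega$ with $\omega_j$ equal to $(1,\dots,1)$ for even $j$ and to $0$ for odd $j$. Let $Q_N\in\D$ be the cube of side $2^N$ that contains the origin. The advantage of this grid is that $Q_N\uparrow\R^n$. Hence the finite families
\[
\D(N):=\{I\in\D:I\subset Q_N,\ \ell(I)>2^{-N}\}
\]
increase to $\D$. They are empty for $N\le0$. If $I\notin\D(N)$, then neither $I$ nor any child of $I$ belongs to $\D(N-1)$.

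Each $I\in\D$ carries $2^n-1$ orthonormal Haar functions $h_I$. They have mean zero, are constant on the children of $I$, and satisfy $|h_I|=|I|^{-1/2}\one_I$. An index $I$ tacitly includes the choice of one of them, and $u_I:=\langle u,h_I\rangle$. If $E_N$ denotes averaging over the dyadic cubes of side $2^{-N}$, then for $N\ge0$,
\begin{equation}\label{eq:PN}
P_Nu:=\sum_{I\in\D(N)}u_Ih_I=\one_{Q_N}\big(E_Nu-\langle u\rangle_{Q_N}\big),
\qquad P_N^\perp u:=u-P_Nu.
\end{equation}
Let $\E$ be the span of $\{\one_I:I\in\D\}$, and let $\E^0$ consist of its elements of mean zero. By \eqref{eq:PN}, $\E^0$ is the span of the Haar functions.

On $\Rnn$ we write $P_N$ for $P_N\otimes P_N$, $P_N^\perp$ for its complement, and $\BMO$ for $\BMO_{\D_1\times\D_2}$. Deleting Haar coefficients cannot increase the $\BMO$ norm. So (H5) gives
\begin{equation}\label{eq:eta}
\eta_N:=\max\big\{\|P_N^\perp b\|_{\BMO}:b=T1,\,T^*1,\,T_1^*1,\,T_2^*1\big\}\longrightarrow0.
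\end{equation}

\subsection{Weights}
A weight $w$ lies in $A_p(\Rnn)$ if $\langle w\rangle_{\bI}\langle w^{1-p'}\rangle_{\bI}^{p-1}$ is bounded over all products $\bI$ of two cubes. In that case $w^{1-p'}\in A_{p'}(\Rnn)$, and almost all slices $w(\cdot,x_2)$ and $w(x_1,\cdot)$ are one-parameter $A_p$ weights with uniformly bounded constants \cite[Chapter IV]{GR}.

Fix $s>1$. For a finitely supported sequence $\alpha=(\alpha_I)_{I\in\D}$, put
\[
\alpha^k:=\sum_{\ell(I)=2^{-k}}|\alpha_Ih_I|,\quad
S\alpha:=\Big(\sum_I|\alpha_Ih_I|^2\Big)^{\frac12},\quad
G\alpha:=\Big(\sum_{k\in\Z}(M_s\alpha^k)^2\Big)^{\frac12}.
\]
Then $S\alpha\le(\sum_k(\alpha^k)^2)^{1/2}\le2^{n/2}S\alpha$, and in particular $S\alpha\le G\alpha$. For $u\in\E^0$, the symbols $Su$ and $Gu$ refer to the sequence $(u_I)$, and we set $\Gamma u:=Mu+Gu$.

Let $\mu\in A_p(\R^n)$. We use the classical inequalities
\begin{equation}\label{eq:FS}
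\Big\|\Big(\sum_j(Bu_j)^2\Big)^{\frac12}\Big\|_{L^p(\mu)}\lesssim\Big\|\Big(\sum_j|u_j|^2\Big)^{\frac12}\Big\|_{L^p(\mu)},
\qquad B=M,\ M_s,\ S,
\end{equation}
valid for $s$ close to $1$. The range of $s$ and the constants depend only on $n$, $p$, and an upper bound for the $A_p$ constant of $\mu$. For $M$ this is \cite{AJ}. For $M_s$ it is the same theorem in $L^{p/s}(\mu;\ell^{2/s})$, because $\mu\in A_{p/s}$ for $s$ close to $1$. For $S$ it is the weighted dyadic square function estimate \cite{Wil, CMP}, which extends to $\ell^2$-valued functions by Khintchine's inequality. Combining the cases $M_s$ and $S$ shows that \eqref{eq:FS} also holds for $B=\Gamma$.

For $f\in\E_1^0\otimes\E_2^0$ and $I\in\D_1$, let $f_I:=\int f(x_1,\cdot)h_I(x_1)\,dx_1\in\E_2^0$. Define
\[
\G_1f(x_1,x_2):=G\big((\Gamma f_I(x_2))_{I\in\D_1}\big)(x_1),
\]
define $\G_2f$ by exchanging the parameters, and set $\HH f:=\M f+\G_1f+\G_2f$.

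\begin{lemma}\label{lem:H}
If $1<p<\infty$, $w\in A_p(\Rnn)$, and $s>1$ is close enough to $1$, then $\|\HH f\|_{L^p(w)}\lesssim\|f\|_{L^p(w)}$ for all $f\in\E_1^0\otimes\E_2^0$.
\end{lemma}

\begin{proof}
By Fubini's theorem we may apply \eqref{eq:FS} in one variable at a time. Using $M$ in each variable bounds $\M$ on all of $L^p(w)$. Using $M_s$ in $x_1$, then $\Gamma$ in $x_2$, and then $S$ in $x_1$, we get
\begin{align*}
\|\G_1f\|_{L^p(w)}
&\lesssim\Big\|\Big(\sum_Ih_I^2\otimes(\Gamma f_I)^2\Big)^{\frac12}\Big\|_{L^p(w)}\\
&\lesssim\Big\|\Big(\sum_Ih_I^2\otimes|f_I|^2\Big)^{\frac12}\Big\|_{L^p(w)}
\lesssim\|f\|_{L^p(w)}.
\end{align*}
The operator $\G_2$ is symmetric.
\end{proof}

For $f\in\E_1\otimes\E_2$, \eqref{eq:PN} gives $|P_Lf|\le4\M f$ and $P_Lf\to f$ pointwise. Hence $P_Lf\to f$ in $L^p(w)$. Since $\E_1\otimes\E_2$ is dense in $L^p(w)$, so is $\E_1^0\otimes\E_2^0$.

\subsection{Technical lemmas}
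The following two facts are classical.

\begin{lemma}\label{lem:atoms}
Every $\phi\in\E^0$ is a finite sum $\sum_jt_ja_j$, where $a_j\in\E^0$ is an $I_j$-atom, $I_j\in\D$, and $\sum_j|t_j||I_j|\lesssim\|S\phi\|_{L^1}$.
\end{lemma}

This is the atomic decomposition of $H^1$ for the dyadic filtration \cite[Chapter 2]{Wei}, applied on a cube $Q_L$ with $P_L\phi=\phi$. To turn the series given there into a finite sum of step functions, apply $E_L$ and merge the atoms that belong to the same cube.

\begin{lemma}\label{lem:dual}
For a finitely supported sequence $(\lambda_{\bI})$, let $S\lambda:=(\sum_{\bI}|\lambda_{\bI}h_{\bI}|^2)^{1/2}$. Then
\[
\sum_{\bI}|\langle b,h_{\bI}\rangle||\lambda_{\bI}|\lesssim\|b\|_{\BMO}\|S\lambda\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $\Omega_k:=\{S\lambda>2^k\}$. Put $\bI$ with $\lambda_{\bI}\ne0$ in the family $\mathcal R_k$ if $k$ is the largest integer with $|\bI\cap\Omega_k|>|\bI|/2$. The union $U_k$ of these rectangles lies in $\{\M\one_{\Omega_k}>1/2\}$, so $|U_k|\lesssim|\Omega_k|$. Therefore
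\[
\sum_{\bI\in\mathcal R_k}|\langle b,h_{\bI}\rangle|^2\lesssim\|b\|_{\BMO}^2|\Omega_k|,
\qquad
\sum_{\bI\in\mathcal R_k}|\lambda_{\bI}|^2\le2\int_{U_k\setminus\Omega_{k+1}}(S\lambda)^2\lesssim4^k|\Omega_k|.
\]
Now use the Cauchy--Schwarz inequality and $\sum_k2^k|\Omega_k|\lesssim\|S\lambda\|_{L^1}$.
\end{proof}

\section{Reductions of the proof}\label{sec:red}
From now on $T$ satisfies (H1)--(H5). We group the four test functions by parameter. For functions $u,v$ on $\R^n$, the \emph{pair} $(u,v)$ stands for the function $(y,x)\mapsto u(y)v(x)$, so it is bilinear in $u$ and $v$. Its \emph{reverse} is $(v,u)$. Let $X$ be the span of the pairs $(u,v)$, $(a,1)$, and $(1,a)$ with $u,v\in\E$ and $a\in\E^0$. Writing $\chi_L:=\one_{Q_L}\otimes\one_{Q_L}$, define a bilinear form on $X_1\times X_2$ by
\begin{equation}\label{eq:Lambda}
\Lambda\big((f_1,g_1),(f_2,g_2)\big):=\lim_{L\to\infty}\big\langle T\big(\chi_L(f_1\otimes f_2)\big),\chi_L(g_1\otimes g_2)\big\rangle.
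\end{equation}
The limit serves only to admit the constant function $1$. Lemma \ref{lem:tensor} shows that it exists and that it reproduces the Haar coefficients of the four symbols.

For $I,J\in\D$, set
\[
\rho_{IJ}:=(h_I,h_J)-\langle h_J\rangle_I\,(h_I,1)-\langle h_I\rangle_J\,(1,h_J)\in X.
\]
For $u,v\in\E^0$, bilinearity gives $(u,v)=R(u,v)+\Pi(u,v)$, where
\begin{align*}
R(u,v)&:=\sum_{I,J}u_Iv_J\,\rho_{IJ},\\
\Pi(u,v)&:=\sum_Iu_I\langle v\rangle_I\,(h_I,1)+\sum_I\langle u\rangle_Iv_I\,(1,h_I).
\end{align*}
All these sums are finite. For $V\in\{R,\Pi\}$, let $V_N$ retain only the terms whose cubes all lie in $\D(N)$, and let $V_N^\perp:=V-V_N$. Note that $V_0^\perp=V$.

Given such bilinear maps $U$ in the first parameter and $V$ in the second, let $T[U,V]$ be the bilinear form on $\E_1^0\otimes\E_2^0$ determined by
\[
T[U,V](f_1\otimes f_2,g_1\otimes g_2):=\Lambda\big(U(f_1,g_1),V(f_2,g_2)\big).
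\]
Then we have the first of the following identities, and we define $T_N$ by the second:
\[
\langle Tf,g\rangle=\sum_{U,V\in\{R,\Pi\}}T[U,V](f,g),
\qquad
\langle T_Nf,g\rangle=\sum_{U,V\in\{R,\Pi\}}T[U_N,V_N](f,g).
\]
The last expression is a finite sum of terms $c\,\langle f,\varphi\rangle\langle g,\psi\rangle$ with fixed $\varphi,\psi\in\E_1\otimes\E_2$. So $T_N$ is a bounded finite rank operator on each of the spaces $L^p(w)$.

We shall show that for every $s>1$ there is a bounded sequence $\eps_N\to0$ such that, for all $N,N'\ge0$ and $f,g\in\E_1^0\otimes\E_2^0$,
\begin{align}
\big|T[U_N^\perp,V_{N'}^\perp](f,g)\big|&\lesssim\eps_N\eps_{N'}\int\HH f\,\HH g
\quad\text{if $U=R$ or $V=R$},\label{eq:red1}\\
\big|\big(T[\Pi,\Pi]-T[\Pi_N,\Pi_N]\big)(f,g)\big|&\lesssim\eta_N\int\HH f\,\HH g.\label{eq:red2}
\end{align}
Let us see how the theorem follows. Since
\[
T[U,V]-T[U_N,V_N]=T[U_N^\perp,V_0^\perp]+T[U_0^\perp,V_N^\perp]-T[U_N^\perp,V_N^\perp],
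\]
these two bounds and \eqref{eq:eta} give \eqref{eq:key} with $\kappa_N\lesssim\eps_0\eps_N+\eps_N^2+\eta_N$. Choose $s$ so that Lemma \ref{lem:H} applies to both $(p,w)$ and $(p',w^{1-p'})$. H\"older's inequality then yields
\[
|\langle(T-T_N)f,g\rangle|\lesssim\kappa_N\|f\|_{L^p(w)}\|g\|_{L^{p'}(w^{1-p'})},
\qquad f,g\in\E_1^0\otimes\E_2^0.
\]
By density and duality, the form of $T$ on $\E_1^0\otimes\E_2^0$ is the form of a bounded operator $\overline T$ on $L^p(w)$, and $\|\overline T-T_N\|\lesssim\kappa_N\to0$. Thus $\overline T$ is compact. Finally, for arbitrary $f,g\in\E_1\otimes\E_2$, Lemma \ref{lem:step} gives
\[
\langle Tf,g\rangle=\lim_{L\to\infty}\langle\overline TP_Lf,P_Lg\rangle=\langle\overline Tf,g\rangle.
\]
So $\overline T$ is the required extension, and it remains to prove \eqref{eq:red1}, \eqref{eq:red2}, and the two lemmas just quoted.

\section{Auxiliary results}\label{sec:aux}
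We first express (H1)--(H4) through two seminorms on $X$. The following pairs in $X$, where $I\in\D$, are called \emph{elementary}, and each is assigned a \emph{cost} $c$. Their reverses are also called elementary, and have the same type and cost.
\begin{enumerate}
\item[(E1)] $(\one_I,\one_I)$, with $c=F(I)|I|$.
\item[(E2)] $(a,\one_I)$, where $a$ is an $I$-atom, with $c=F(I)|I|$.
\item[(E3)] $(u,v)$, where $u,v\in\E$ and $uv=0$, with
\[
c=\iint\frac{F(x,y)}{|x-y|^n}|u(y)||v(x)|\,dx\,dy.
\]
\item[(E4)] $(u,v)$, where $u\in\E^0$ vanishes off $I$ and $v$ vanishes on $3I$, with
\[
c=\iint\frac{F(x,y)\,\ell(I)^\delta}{|x-y|^{n+\delta}}|u(y)||v(x)|\,dx\,dy.
\]
\end{enumerate}
All costs are finite. Types (E1), (E3), and (E4) already span $X$. Indeed, $(\one_I,\one_J)$ has type (E1) or (E3) when $\ell(I)=\ell(J)$, and $(a,1)=(a,\one_{3I})+(a,\one_{(3I)^c})$. For $\pi\in X$, define
\[
[\pi]_*:=\inf\Big\{\sum_k|t_k|\,c(\pi_k):\pi=\sum_kt_k\pi_k\Big\},
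\]
where the sums are finite and the $\pi_k$ are elementary. Define $[\pi]$ in the same way, but with type (E2) forbidden. Both are seminorms, both are invariant under reversal, and $[\pi]_*\le[\pi]$.

\begin{lemma}\label{lem:tensor}
The limit \eqref{eq:Lambda} exists, it is consistent with the definition of the four symbols, and
\[
|\Lambda(\pi_1,\pi_2)|\le\min\{[\pi_1]\,[\pi_2]_*,\ [\pi_1]_*\,[\pi_2]\},\qquad\pi_i\in X_i.
\]
\end{lemma}

\begin{proof}
By bilinearity it is enough to treat elementary $\pi_1,\pi_2$, not both of type (E2), and to show that the limit exists and has modulus at most $c(\pi_1)c(\pi_2)$. Each combination of types is covered by one hypothesis:
\[
\begin{array}{c|ccc}
 & \text{(E1)} & \text{(E2)} & \text{(E3) or (E4)}\\ \hline
\text{(E1)} & \text{(H3)} & \text{(H4)} & \text{(H2)}\\
\text{(E2)} & \text{(H4)} & - & \text{(H2)}\\
\text{(E3) or (E4)} & \text{(H2)} & \text{(H2)} & \text{(H1)}
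\end{array}
\]
In a parameter of type (E3), use the kernel bound with $\Delta_i$ the identity. In a parameter of type (E4), the cancellation of $u$ allows us to subtract the kernel with the variable of $u$ frozen at $c_I$. This is an admissible $\Delta_i$, since $\tau_i\le\ell(I)/(2|x_i-y_i|)\le\frac12$. For large $L$, the truncation affects only the function $v$ in type (E4). So the limit exists by dominated convergence, and it is given by the same integrals without truncation. These are the integrals that define the symbols.
\end{proof}

\subsection{Limiting results}

\begin{lemma}\label{lem:step}
If $f,g\in\E_1\otimes\E_2$, then $\langle TP_Lf,P_Lg\rangle\to\langle Tf,g\rangle$ as $L\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tensor}, it suffices to show that $[(u,v)-(P_Lu,P_Lv)]\to0$ for fixed $u,v\in\E$. Suppose that they vanish off $Q_m$. For large $L$, both $u-P_Lu$ and $v-P_Lv$ are fixed multiples of $|Q_L|^{-1}\one_{Q_L}$. By (E1), $[(\one_{Q_L},\one_{Q_L})]=O(|Q_L|)$. Splitting $Q_L$ into $Q_m$ and $Q_L\setminus Q_m$ and using (E3) gives $[(u,\one_{Q_L})]+[(\one_{Q_L},v)]=O(L)$. The seminorm in question is therefore $O(L/|Q_L|)$.
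\end{proof}

Fix $s>1$ and put $\gamma:=\frac12\min\{\delta,1/s'\}$. For $I\in\D$, $y\in I$, and $x\ne y$, write
\[
\Theta_I(x,y):=F(x,y)\min\{t^\gamma,t^{\gamma-\delta}\},\qquad t:=|x-y|/\ell(I).
\]
All the decay that we need from (H1)--(H4) is recorded in the bounded sequence
\[
\eps_N:=\sup_{I\notin\D(N-1)}F(I)+\sup\big\{\Theta_I(x,y):I\notin\D(N-1)\text{ or }x\notin Q_N\big\}.
\]
In \eqref{eq:red1} we take the maximum of the sequences of the two parameters.

\begin{lemma}\label{lem:eps}
We have $\eps_N\to0$. Moreover, let $I\in\D$ and $(u,v)\in X$, where $u$ vanishes off $I$ and $v$ vanishes on $I$. Assume that $\int u=0$ or that $v$ vanishes off $3I$. If $I\notin\D(N-1)$, or if $v=0$ on $Q_N$, then
\begin{equation}\label{eq:basic}
[(u,v)]\le2\eps_N\,\ell(I)^\gamma\iint\frac{|u(y)||v(x)|}{|x-y|^{n+\gamma}}\,dx\,dy
\lesssim\eps_N|I|\,\|u\|_\infty\|v\|_\infty.
\end{equation}
\end{lemma}

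\begin{proof}
Let $\theta>0$. Only finitely many $I\in\D$ satisfy $F(I)>\theta$. If $\Theta_I(x,y)>\theta$, then $|x+y|$ is bounded and both $|x-y|$ and $t$ stay in a compact subset of $(0,\infty)$, with bounds depending only on $\theta$. So $x$ lies in a bounded set and $I$ in a finite family. Hence $\eps_N\le2\theta$ for large $N$.

The pair $(u,v\one_{3I})$ has type (E3), and $t\le2$ on its support. The pair $(u,v\one_{(3I)^c})$ is zero or has type (E4), and $t\ge1$ on its support. In both cases the kernel appearing in the cost is at most
\[
\frac{2F(x,y)\min\{1,t^{-\delta}\}}{|x-y|^n}=\frac{2\Theta_I(x,y)\,\ell(I)^\gamma}{|x-y|^{n+\gamma}}.
\]
This gives the first inequality in \eqref{eq:basic}. The second one holds because $\gamma<1$ and
\[
\int_I\int_{I^c}\frac{dx\,dy}{|x-y|^{n+\gamma}}\lesssim\int_I\operatorname{dist}(y,\partial I)^{-\gamma}\,dy\lesssim\ell(I)^{-\gamma}|I|.\qedhere
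\]
\end{proof}

\subsection{One-parameter estimates}

\begin{lemma}\label{lem:R}
For $N\ge0$ and finitely supported nonnegative sequences $\alpha,\beta$,
\[
\sum_{(I,J)\notin\D(N)^2}[\rho_{IJ}]\,\alpha_I\beta_J\lesssim\eps_N\int_{\R^n}G\alpha\,G\beta.
\]
\end{lemma}

\begin{proof}
Suppose first that the cubes $I$ and $J$ coincide. Then $\rho_{IJ}=(h_I,h_J)$ is a sum of terms $\pm|I|^{-1}(\one_{I'},\one_{I''})$ over the children $I',I''$ of $I$. These children are not in $\D(N-1)$, so (E1) and \eqref{eq:basic} give $[\rho_{IJ}]\lesssim\eps_N$. Such terms contribute at most a multiple of $\eps_N\sum_k\int\alpha^k\beta^k\le\eps_N\int G\alpha\,G\beta$.

Now let the cubes be distinct. Since $\rho_{JI}$ is the reverse of $\rho_{IJ}$, we may assume that $\ell(I)=2^{-k}\le2^{-j}=\ell(J)$. Then $h_J$ is constant on $I$, and $\rho_{IJ}=(h_I,v)$, where $v:=h_J-\langle h_J\rangle_I$ vanishes on $I$. If $I\in\D(N)$, then $J\notin\D(N)$ forces $J\not\subset Q_N$. In that case $h_J$ is constant on $Q_N\supset I$, and $v=0$ on $Q_N$. So \eqref{eq:basic} always applies, and it gives
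\begin{equation}\label{eq:rho}
[\rho_{IJ}]\le2\eps_N\,2^{-\gamma(k-j)}|J|^{-\frac12}\int|h_I|\,\Phi_J,
\end{equation}
where
\[
\Phi_J(y):=\ell(J)^\gamma|J|^{\frac12}\int\frac{|h_J(x)-h_J(y)|}{|x-y|^{n+\gamma}}\,dx.
\]

Let $d(y)$ be the distance from $y$ to the union of the boundaries of the children of $J$. The last integrand vanishes when $|x-y|<d(y)$, so $\Phi_J(y)\lesssim(\ell(J)/d(y))^\gamma$. As $\gamma s'<1$, it follows that $\int_{3J}\Phi_J^{s'}\lesssim|J|$. Off $3J$ we have $\Phi_J(y)\lesssim(\ell(J)/|y-c_J|)^{n+\gamma}$. H\"older's inequality on $3J$ and a sum over dyadic annuli outside $3J$ therefore give
\[
\int\alpha^k\,\Phi_J\lesssim|J|\inf_JM_s\alpha^k\le|J|^{\frac12}\int|h_J|\,M_s\alpha^k.
\]
Multiply \eqref{eq:rho} by $\alpha_I\beta_J$ and sum. The result is at most a multiple of
\[
\eps_N\sum_{k\ge j}2^{-\gamma(k-j)}\int\beta^j\,M_s\alpha^k\lesssim\eps_N\int G\alpha\,G\beta,
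\]
by the Cauchy--Schwarz inequality for each fixed value of $k-j$.
\end{proof}

\begin{lemma}\label{lem:V}
For $V\in\{R,\Pi\}$, $N\ge0$, and $u,v\in\E^0$,
\[
[V_N^\perp(u,v)]_*\lesssim\eps_N\int_{\R^n}\Gamma u\,\Gamma v.
\]
\end{lemma}

\begin{proof}
For $V=R$ this follows from Lemma \ref{lem:R}. For $V=\Pi$, let $I\in\D$ and let $a\in\E^0$ be an $I$-atom. Writing $1=\one_I+\one_{I^c}$ and using (E2) and \eqref{eq:basic}, we get
\begin{equation}\label{eq:atom}
[(a,1)]_*\lesssim\eps_N|I|\qquad\text{if }I\notin\D(N).
\end{equation}
We claim that $[(P_N^\perp a,1)]_*\lesssim\eps_N|I|$ for every $I\in\D$. The Haar expansion of $a$ involves only subcubes of $I$, so $\frac13P_N^\perp a$ is an $I$-atom by \eqref{eq:PN}. This settles the case $I\notin\D(N)$. If $I\in\D(N)$, then
\[
P_N^\perp a=a-E_Na=\sum_{I'\subset I,\ \ell(I')=2^{-N}}(a-\langle a\rangle_{I'})\one_{I'}.
\]
Each summand is twice an atom on a cube $I'\notin\D(N)$, so the claim again follows from \eqref{eq:atom}.

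By Lemma \ref{lem:atoms}, we conclude that $[(P_N^\perp\phi,1)]_*\lesssim\eps_N\|S\phi\|_{L^1}$ for all $\phi\in\E^0$. The first sum in $\Pi_N^\perp(u,v)$ equals $(P_N^\perp\phi,1)$ with $\phi=\sum_Iu_I\langle v\rangle_Ih_I$, and $S\phi\le Su\,Mv\le\Gamma u\,\Gamma v$. The second sum is handled by reversal.
\end{proof}

\section{The main estimates}\label{sec:main}
Fix $f,g\in\E_1^0\otimes\E_2^0$. All sums in this section have finitely many nonzero terms.

\subsection{$U=R$ or $V=R$}
Lemma \ref{lem:tensor} and the operator $\HH$ are symmetric in the two parameters, so we may assume that $U=R$. Checking on elementary tensors, we see that
\[
T[R_N^\perp,V_{N'}^\perp](f,g)=\sum_{(I,J)\notin\D_1(N)^2}\Lambda\big(\rho_{IJ},V_{N'}^\perp(f_I,g_J)\big).
\]
Apply Lemma \ref{lem:tensor}, then Lemma \ref{lem:V} in the second parameter, and then Lemma \ref{lem:R} in the first parameter for each fixed $x_2$. This gives
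\begin{align*}
\big|T[R_N^\perp,V_{N'}^\perp](f,g)\big|
&\le\sum_{(I,J)\notin\D_1(N)^2}[\rho_{IJ}]\,[V_{N'}^\perp(f_I,g_J)]_*\\
&\lesssim\eps_{N'}\int_{\R^{n_2}}\sum_{(I,J)\notin\D_1(N)^2}[\rho_{IJ}]\,\Gamma f_I(x_2)\,\Gamma g_J(x_2)\,dx_2\\
&\lesssim\eps_N\eps_{N'}\int_{\Rnn}\G_1f\,\G_1g,
\end{align*}
which proves \eqref{eq:red1}.

\subsection{$U=V=\Pi$}
The form on the left of \eqref{eq:red2} is the sum of the four full paraproducts $\sum_{\bI}\langle P_N^\perp b,h_{\bI}\rangle\lambda_{\bI}$, one for each symbol $b$. Here
\begin{align*}
\lambda_{\bI}&=\langle f\rangle_{\bI}\,\langle g,h_{\bI}\rangle&&\text{for }b=T1,\\
\lambda_{\bI}&=\Big\langle f,h_{I_1}\otimes\frac{\one_{I_2}}{|I_2|}\Big\rangle
\Big\langle g,\frac{\one_{I_1}}{|I_1|}\otimes h_{I_2}\Big\rangle&&\text{for }b=T_1^*1,
\end{align*}
and the coefficients for $T^*1$ and $T_2^*1$ are obtained by exchanging $f$ and $g$. In the first case,
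\[
S\lambda\le\M f\,\Big(\sum_{I_1}h_{I_1}^2\otimes(Sg_{I_1})^2\Big)^{\frac12}\le\M f\,\G_1g.
\]
In the second case, for $x\in\bI$ the first factor of $\lambda_{\bI}$ is at most $Mf_{I_1}(x_2)$ in modulus. This bound does not depend on $I_2$. The second factor has the symmetric bound, which does not depend on $I_1$. The double sum then factors, and $S\lambda\le\G_1f\,\G_2g$. Thus $S\lambda\le\HH f\,\HH g$ for all four symbols, and Lemma \ref{lem:dual} yields \eqref{eq:red2}. This finishes the proof of Theorem \ref{thm:main}. \qed

\end{document}
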